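# Quantum Circuit Instantiation with One Random State at a Time

Claude

*Autonomous unpublished manuscript*

## Abstract

QFactor-Sample instantiates an $n$-qubit circuit with $T$ trainable gates by fitting it to $M$ random states, at cost $O(M2^n)$ per gate. It relies on a generalization bound of $O(\sqrt{T\log T/M})$. We improve this bound to $\tilde O(\sqrt{T/(M2^n)})$ and determine, up to logarithms, how many fixed states are needed at every tolerance. For polynomial-size circuits, a single state matches the outcome of every full-matrix gate update up to an exponentially small relative error. We then introduce an optimizer that draws one new state per step. Near a solution with quadratic growth constant $\mu$, it needs $\tilde O(\sqrt{T/\mu}+T/(\mu2^{n/2}))$ single-state simulations, whereas sweeping can need $\Omega(M/\mu)$. All results are analytical.

## 1 Introduction

Synthesis-based compilers repeatedly solve the *instantiation* problem: choose the free gates of a fixed circuit layout so that the circuit matches a target unitary. The QFactor optimizer [2] sweeps over the gates and replaces each by its best value, at cost $O(4^n)$ per gate.

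Kukliansky, Cincio, Younis and Iancu [1] lowered this cost to $O(M2^n)$ with QFactor-Sample, which fits the circuit to $M$ random orthogonal states. They justify the method with the generalization bound of Caro et al. [3]. For tolerance $\varepsilon$, that bound asks for $\tilde O(T/\varepsilon^2)$ states. Matrix sketching results reduce the number to $\tilde O(T)$ [8, 9]. Under either guarantee, the cost of a sweep is at least quadratic in $T$ until $M$ reaches $2^n$.

Our starting point is that a simulated Haar-random state supplies $d=2^n$ nearly independent amplitudes, while these bounds count it as one sample. Using this fact, we obtain three improvements.

1. **Training set size.** For a small training cost to guarantee error $\varepsilon$, it is necessary and sufficient to use $\tilde\Theta(\min\{d,\,T,\,1+T/(\varepsilon d)\})$ fixed states (Theorems 1 and 2).
2. **Update quality.** With one fixed state, each QFactor-Sample update is as good as the QFactor update, up to a fraction $\tilde O(T/\sqrt d)$ of the current cost (Theorem 3). For polynomial-size circuits, the cost per gate drops to $O(2^n)$.
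3. **Execution speed.** A new optimizer, *Resample*, uses one state per step for every $n$, $T$ and $\varepsilon$. When $d$ is large, its local running time scales as $1/\sqrt\mu$, while that of sweeping scales at least as $1/\mu$ (Theorem 4 and Proposition 5).

Section 2 sets up the problem and reviews earlier work. Section 3 describes Resample, Section 4 states the guarantees, and Section 5 discusses their limits. The proofs are in the appendices.

## 2 Background

### 2.1 Exact and Sampled Instantiation

The circuit $C(\alpha)$ has $G$ one- and two-qubit gates. Of these, $T$ are free unitaries $\alpha=(u_1,\dots,u_T)$ of dimensions $q_k\in\{2,4\}$. The number of real parameters is $p=\sum_kq_k^2\le16T$.

We write $\|A\|$ for the operator norm and $|A|^2=\mathrm{Tr}(A^\dagger A)/\dim A$ for the squared normalized Frobenius norm. For a density matrix $\rho$, let $\langle A,B\rangle_\rho=\mathrm{Re}\,\mathrm{Tr}(A^\dagger B\rho)$ and $|A|_\rho^2=\langle A,A\rangle_\rho$. Tildes on asymptotic symbols hide logarithms of the problem parameters.

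For a target $U$ and training states $\psi_1,\dots,\psi_M$, define
$$R=I-C(\alpha)^\dagger U,\qquad \rho=\frac1M\sum_j|\psi_j\rangle\langle\psi_j|.$$
The exact and sampled costs are
$$L(\alpha)=|U-C(\alpha)|^2=|R|^2,\qquad \hat L(\alpha)=\frac1M\sum_j\|(U-C(\alpha))\psi_j\|^2=|R|_\rho^2.$$
The exact cost is also the prediction error on Haar-random inputs.

A QFactor update minimizes $L$ over one gate, using the singular value decomposition of that gate's environment matrix. A QFactor-Sample update does the same for $\hat L$.

We measure work in *passes*. A pass propagates one state forward and backward through the circuit in $O(Gd)$ operations. A sweep takes $M$ passes in QFactor-Sample and $d$ passes in QFactor.

### 2.2 Generalization and Sketching Bounds

The bound of [3] holds for any input distribution and does not improve with $d$. Later work transfers it between distributions [4, 5] and combines it with tensor networks [10]. Zhao et al. [7] study the related problem of learning a circuit from quantum queries. Haug and Kim [6] estimate the necessary amount of data from the rank of a Fisher information matrix. They observe that a few states often suffice, but do not give a uniform error bound.

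Sketching gives relative-error guarantees from $\tilde O(T)$ vectors [8, 9]. Amsel et al. [8] reduce the number of target queries to $\tilde O(\sqrt T)$, but their method searches an exponentially large net of candidates. The $\tilde O(T)$ case of our upper bound is therefore known. The new parts are the dependence on $d$ and the matching lower bound for circuits.

Our probabilistic tool is a version of the standard Gaussian trace-estimation inequality [16], adapted to orthonormal states.

**Lemma 1.** *Let $\psi_1,\dots,\psi_M$ be Haar-random orthonormal states, and let $\Delta=\rho-I/d$. For fixed Hermitian $B$, the variable $\mathrm{Tr}(B\Delta)$ has mean zero and variance at most $|B|^2/(Md)$. For $x>0$, with probability at least $1-2e^{-x}$,*
$$|\mathrm{Tr}(B\Delta)|\le|B|\sqrt{\frac{2x}{Md}}+\|B\|\frac{x}{Md}.$$

### 2.3 Stochastic Optimization and Instantiation

Redrawing probe vectors during optimization is an established technique in inverse problems [12]. Resample is a stochastic prox-linear method [13]. Stochastic proximal methods can converge at rates independent of smoothness [14], and their subproblems can be solved by fast inner iterations [15].

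We take our rule for inexact solves from Solodov and Svaiter [17]. As Liu et al. [18] do for stochastic gradient descent, we track the distance to the solution set under quadratic growth. Le, Wiersema and Mendl [11] use matrix-free second-order steps for circuit compression. We add a proof that the noise from one state acts like an extra damping of $p/d$, and we derive the resulting complexity.

## 3 Algorithm

Resample draws a state, solves a damped linearization of the fitting problem for that state, and discards the state.

Let $P_k$ be the part of the circuit that precedes $u_k$. For a matrix $z$ on the qubits of $u_k$, put $\tilde z=P_k^\dagger(z\otimes I)P_k$.

A *direction* is a tuple $x=(x_1,\dots,x_T)$ of anti-Hermitian matrices, with $|x|^2=\sum_k|x_k|^2$. Directions form a $p$-dimensional Euclidean space. An orthonormal basis is given by $i$ times the Pauli operators on each gate, including the identity. Write
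$$\alpha e^x=(u_ke^{x_k})_k,\qquad X(x)=\sum_k\tilde x_k.$$

To first order, $\hat L(\alpha e^x)$ is modeled by $|R+X(x)|_\rho^2$. The linear and quadratic parts of this model are given by
$$\langle b,x\rangle=\langle R,X(x)\rangle_\rho,\qquad\langle x,\hat Hx'\rangle=\langle X(x),X(x')\rangle_\rho.$$

The hyperparameters are a tolerance $\varepsilon\in(0,1)$, a failure probability $\delta\in(0,1)$ and a damping $\gamma>0$. Step $t=0,1,2,\dots$ is as follows.

1. Draw a new Haar-random state $\psi$, set $\rho=|\psi\rangle\langle\psi|$, and compute $U\psi$.
2. If $\hat L(\alpha)\le\varepsilon\delta/(8(t+1)^2)$, return $\alpha$.
3. Run conjugate gradients on $(\hat H+\gamma)s=-b$ from $s=0$. Stop when $s'=-(b+\hat Hs)/\gamma$ satisfies $|s'-s|\le|s|/2$.
4. Replace $\alpha$ by $\alpha e^{s'}$.

The matrix $\hat H$ is never formed. The vector $CX(x)\psi$ is the derivative of $C\psi$ along $x$, so a forward simulation computes it. Propagating it backward and contracting at each gate gives $\hat Hx$. The same contraction applied to $(C-U)\psi$ gives $b$. Each product therefore takes $O(1)$ passes.

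We assume that $U$ is given as a circuit of $O(G)$ gates, as it is in re-synthesis. A dense target adds $O(d^2)$ operations per step.

Resample needs neither a separate validation set nor restarts. For every layout and starting point, the probability that it returns a circuit with $L>\varepsilon$ is at most $\delta$ (Appendix C.1).

## 4 Evaluation

We evaluate the methods by proving bounds, in exact arithmetic. For $h\in(0,1]$, put
$$\kappa(h)=p\ln(1+2\pi T/h)+\ln(8p/\delta)=\tilde O(T).$$

**Training set size:** The first result applies to the training sets of [1] without modification.

**Theorem 1.** *Fix a layout and a target, and draw $M$ Haar-random orthonormal states. With probability at least $1-\delta$, every $\alpha$ satisfies*
$$\Big|\sqrt{\hat L}-\sqrt L\Big|\le2(\|R\|+h)\sqrt{\frac{\kappa(h)}{Md}}+2h.\tag{1}$$
*In particular, let $\kappa=\kappa(\sqrt\varepsilon/16)$ and suppose*
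$$M\ge\min\{d,\ 64\kappa,\ 128\kappa/(\varepsilon d)\}.$$
*Then, with the same probability, every $\alpha$ with $\hat L\le\varepsilon/4$ has $L\le\varepsilon$.*

Both costs are at most 4, and $\|R\|\le2$. Taking $h=1/d$ and constant $\delta$ in (1) gives
$$\sup_\alpha|L-\hat L|=O\!\left(\sqrt{\frac{T(n+\log T)}{M\,2^n}}\right).$$
Up to the logarithm, one state does the work that the bound used in [1] assigns to $2^n$ states. A single state suffices down to tolerances of order $\kappa/2^n$.

No choice of fixed states does substantially better.

**Theorem 2.** *Let $1\le M\le\min\{T/48,d/3\}$. There is a layout with at most $T$ free one-qubit gates that can implement $U=I$ exactly and has the following property. For any $M$ states, some $\alpha$ satisfies*
$$\hat L(\alpha)=0,\qquad L(\alpha)\ge\min\{1,\ T/(12Md)\}.$$

Together, the two theorems give the worst-case training set size $\tilde\Theta(\min\{d,T,1+T/(\varepsilon d)\})$.

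**Update quality:** At very small tolerances, one fixed state cannot certify a solution. It still steers the optimizer almost as well as the full matrix.

**Theorem 3.** *Let $\kappa=\kappa(\sqrt\varepsilon/(16d))$, and suppose*
$$\xi:=\frac{\sqrt{2\kappa/M}+\kappa/M}{\sqrt d}\le\frac1{500}.$$
*With probability at least $1-\delta$ over $M$ Haar-random orthonormal states, the following holds for every gate and every $\alpha$ with $L(\alpha)\ge\varepsilon$. If $\alpha'$ results from the QFactor-Sample update of that gate and $\alpha''$ from the QFactor update, then*
$$L(\alpha')\le L(\alpha'')+500\,\xi\,L(\alpha).$$

The statement is uniform in $\alpha$, so it covers every update of a run that reuses the same states. If $T$ and $\log(1/(\varepsilon\delta))$ are polynomial in $n$, then $M=1$ gives $\xi=\mathrm{poly}(n)2^{-n/2}$.

In that regime, suppose the sampled updates stall at a point with $L\ge\varepsilon$. Then no exact gate update can remove more than an exponentially small fraction of the cost there either.

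**Execution speed:** Let $\mathrm{dist}(\alpha,\beta)=\min\{|x|:\beta=\alpha e^x\}$ be the geodesic distance. Let $D(\alpha)$ be the distance from $\alpha$ to the set of exact solutions. We assume *quadratic growth*, $L\ge\mu D^2$, near one solution. This condition allows redundant gates and continuous families of solutions.

**Theorem 4.** *Put $\nu=p/d$ and*
$$\theta=\frac{\mu}{8(\mu+\gamma+\nu)}.$$
*Let $C(\alpha^*)=U$. Suppose $L\ge\mu D^2$ within distance $2r$ of $\alpha^*$, where $\mu>0$ and $0<r^2\le\gamma\theta/(2T^2)$. Start Resample within distance $\delta\theta r/8$ of $\alpha^*$.*

*With probability at least $1-3\delta$, it returns a circuit with $L\le\varepsilon$ in $O(\theta^{-1}\log(1/(\varepsilon\delta\theta)))$ steps. Each step takes $O(\sqrt\chi\log2\chi)$ passes, where $\chi=1+4T/\gamma$. For $\gamma=\Theta(\mu+\nu)$, the total number of passes is*
$$\tilde O\!\left(\sqrt{\frac T\mu}+\frac{T}{\mu\sqrt d}\right).\tag{2}$$

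With the full matrix in place of $\psi$, the same proof gives $\nu=0$. Sampling therefore affects the guaranteed rate exactly as an extra damping of $p/d$ would. For example, on 12 qubits with up to 1024 free one-qubit gates, $\nu\le1$.

To compare with the earlier optimizers, we bound their speed from the other side.

**Proposition 5.** *Run sweeps with a fixed $\rho$, starting from $\alpha_0$ with $\hat L(\alpha_0)\le1/256$. Suppose that at each update, the reduced state $\rho_k$ of $P_k\rho P_k^\dagger$ on the gate's qubits satisfies $\rho_k\succeq I/(2q_k)$. Then after $t$ sweeps,*
$$\mathrm{dist}(\alpha_t,\alpha_0)^2\le\pi^2\,t\,\hat L(\alpha_0).$$
*The condition on $\rho_k$ always holds for QFactor. For Haar-random orthonormal states, it holds with probability at least $1-\delta$ when $Md\ge10^4\kappa(1/256)$.*

Take $\mu$ to be half of $\liminf L/D^2$ at $\alpha^*$, assumed positive. Theorem 4 then applies to all sufficiently close starting points. Some arbitrarily close starting points have $L\le4\mu D^2$, and at any such point $\hat L\le10L$ with probability at least $0.9$. By Proposition 5, merely halving $D$ from there takes $\Omega(1/\mu)$ sweeps.

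| Method | States that guarantee error $\varepsilon$ | Passes from a worst-case nearby start |
|---|---|---|
| QFactor [2] | $d$ | $\Omega(d/\mu)$ |
| QFactor-Sample, bound used in [1] | $\tilde O(T/\varepsilon^2)$ | $\Omega(M/\mu)$ |
| QFactor-Sample, sketching bounds [8, 9] | $\tilde O(T)$ | $\Omega(M/\mu)$ |
| QFactor-Sample, Theorems 1 and 2 | $\tilde\Theta(\min\{d,T,1+T/(\varepsilon d)\})$ | $\Omega(M/\mu)$ |
| Resample | one per step | $\tilde O(\sqrt{T/\mu}+T/(\mu\sqrt d))$ |

*Table 1: Summary of guarantees. The lower bounds in the last column hold under the conditions of Proposition 5.*

Consider $T\le d$ and $\varepsilon\le1/d$, where a fixed training set needs $\Omega(T)$ states for a worst-case guarantee. Against QFactor-Sample with a set of that size, (2) is a speedup of $\tilde\Omega(\min\{\sqrt{T/\mu},\,2^{n/2}\})$.

## 5 Discussion

The results remove the factor $M$ from the cost of sampled instantiation in two ways. For polynomial-size circuits on many qubits, the existing sweep already works with one state. For any circuit size, redrawing the state gives a sound stopping rule and, under quadratic growth, local linear convergence.

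These are improvements in proved complexity. We have not implemented Resample, and we make no wall-clock comparison with the 69-fold speedup measured in [1].

The constants are not optimized. The single-state regimes of Theorems 1 and 3 begin well above the 12-qubit partitions tested in [1]. Theorem 4 has no such size requirement, but it is local and needs an exact solution with quadratic growth. Its best damping also depends on an estimate of $\mu$. When $\mu$ is extremely small, a full-matrix Gauss–Newton method may be preferable.

A natural design is to sweep until progress slows and then switch to Resample. Choosing the switching point and adapting $\gamma$ are questions for experiments.

## References

[1] A. Kukliansky, L. Cincio, E. Younis, C. Iancu. "Leveraging quantum machine learning generalization to significantly speed-up quantum compilation". arXiv:2405.12866; IEEE Trans. Quantum Eng. (2025).

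[2] A. Kukliansky, E. Younis, L. Cincio, C. Iancu. "QFactor: A domain-specific optimizer for quantum circuit instantiation". IEEE QCE, 814–824 (2023).

[3] M. C. Caro et al. "Generalization in quantum machine learning from few training data". Nat. Commun. 13, 4919 (2022).

[4] M. C. Caro et al. "Out-of-distribution generalization for learning quantum dynamics". arXiv:2204.10268.

[5] J. Favre, A. Angrisani, Z. Holmes. "Universal bounds for out-of-distribution unitary learning". arXiv:2610.03690.

[6] T. Haug, M. S. Kim. "Generalization of quantum machine learning models using quantum Fisher information metric". arXiv:2303.13462.

[7] H. Zhao et al. "Learning quantum states and unitaries of bounded gate complexity". arXiv:2310.19882.

[8] N. Amsel et al. "Query efficient structured matrix learning". COLT (2026); arXiv:2507.19290.

[9] Y. Zhang, J. Kileel. "Covering number of real algebraic varieties and beyond". arXiv:2311.05116.

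[10] Y. Zhang, R. Wiersema, J. Carrasquilla, L. Cincio, Y. B. Kim. "Scalable quantum dynamics compilation via quantum machine learning". arXiv:2409.16346.

[11] I. N. M. Le, R. Wiersema, C. B. Mendl. "Scalable Hessian-vector products for tensor networks with application to quantum circuit compression". arXiv:2604.20384.

[12] E. Haber, M. Chung, F. Herrmann. "An effective method for parameter estimation with PDE constraints with multiple right-hand sides". SIAM J. Optim. 22 (2012).

[13] H. Asi, J. C. Duchi. "Stochastic (approximate) proximal point methods: Convergence, optimality, and adaptivity". arXiv:1810.05633.

[14] P. Richtárik, A. Sadiev, Y. Demidovich. "A unified theory of stochastic proximal point methods without smoothness". arXiv:2405.15941. See also Z. Tovmasyan et al., arXiv:2502.03401.

[15] J. Wang, W. Wang, N. Srebro. "Memory and communication efficient distributed stochastic optimization with minibatch-prox". COLT (2017).

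[16] A. Cortinovis, D. Kressner. "On randomized trace estimates for indefinite matrices with an application to determinants". Found. Comput. Math. 22 (2022).

[17] M. V. Solodov, B. F. Svaiter. "A hybrid approximate extragradient–proximal point algorithm using the enlargement of a maximal monotone operator". Set-Valued Anal. 7 (1999).

[18] C. Liu, D. Drusvyatskiy, M. Belkin, D. Davis, Y.-A. Ma. "Aiming towards the minimizers: Fast convergence of SGD for overparametrized problems". NeurIPS (2023).

[19] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*, Section 2.4. Oxford University Press (2013).

[20] M. Möttönen, J. J. Vartiainen, V. Bergholm, M. M. Salomaa. "Transformation of quantum states using uniformly controlled rotations". Quantum Inf. Comput. 5, 467 (2005).

[21] A. Barenco et al. "Elementary gates for quantum computation". Phys. Rev. A 52, 3457 (1995).

## Appendix A: Guarantees for a Fixed Training Set

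### A.1 Proof of Lemma 1

Let $Z$ be a $d\times M$ matrix of independent standard complex Gaussians. The projector $\Pi$ onto its column span has the same law as $M\rho$. Unitary invariance and $\mathbb E\,\mathrm{Tr}\,ZZ^\dagger=Md$ give $\mathbb E[ZZ^\dagger\mid\Pi]=d\,\Pi$.

Thus $Md\,\mathrm{Tr}(B\Delta)$ is distributed as $\mathbb E[W\mid\Pi]$, where
$$W=\mathrm{Tr}(BZZ^\dagger)-M\,\mathrm{Tr}B=\sum_i\beta_i(\Gamma_i-M).$$
Here the $\beta_i$ are the eigenvalues of $B$, and the $\Gamma_i$ are independent Gamma$(M,1)$ variables. By Jensen's inequality, it suffices to bound the variance and moment generating function of $W$.

The mean of $W$ is zero and its variance is $V=Md|B|^2$. For $|\lambda|\,\|B\|<1$,
$$\ln\mathbb Ee^{\lambda W}=M\sum_i\big(-\ln(1-\lambda\beta_i)-\lambda\beta_i\big)\le\frac{V\lambda^2}{2(1-|\lambda|\,\|B\|)}.$$
A variable obeying this bound exceeds $\sqrt{2Vx}+\|B\|x$ in absolute value with probability at most $2e^{-x}$ [19]. Dividing by $Md$ proves the lemma. ∎

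### A.2 Proof of Theorem 1

**A net.** Every gate is the exponential of an anti-Hermitian matrix of operator norm at most $\pi$. The exponential is 1-Lipschitz on anti-Hermitian matrices. By the volume bound, gate $k$ therefore has an $(h/T)$-net of size at most $(1+2\pi T/h)^{q_k^2}$.

The product of these nets has at most $(1+2\pi T/h)^p$ points. Rounding $\alpha$ to it changes $R$ and each $P_k$ by at most $h$ in operator norm. It therefore changes $\sqrt L$ and $\sqrt{\hat L}$ by at most $h$.

**The uniform bound.** At each net point, apply Lemma 1 with $B=R^\dagger R$ and $x=\kappa(h)$. We have $|B|\le\|R\|\sqrt L$ and $\|B\|=\|R\|^2$. Put $a=\|R\|\sqrt{\kappa(h)/(Md)}$. With probability at least $1-\delta$, all net points satisfy
$$|\hat L-L|\le\sqrt2\,a\sqrt L+a^2.$$

This gives $\hat L\le(\sqrt L+a)^2$. When $\sqrt L\ge2a$, it also gives $\hat L\ge(\sqrt L-2a)^2$, because $2(4-\sqrt2)\ge5$. In every case, $|\sqrt{\hat L}-\sqrt L|\le2a$. Rounding to the net yields (1).

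**The sample size.** Let $h=\sqrt\varepsilon/16$ and $\hat L\le\varepsilon/4$.

- If $M=d$, then $\hat L=L$.
- If $M\ge128\kappa/(\varepsilon d)$, use $\|R\|\le2$. Then $\sqrt L\le\big(\tfrac58+\tfrac{33}{16\sqrt{32}}\big)\sqrt\varepsilon<\sqrt\varepsilon$.
- If $M\ge64\kappa$, use $\|R\|\le\sqrt{dL}$. Then $\sqrt L\le\tfrac58\sqrt\varepsilon+\tfrac14(\sqrt L+h)$, which implies $L<\varepsilon$. ∎

### A.3 Proof of Theorem 3

Split a fixed matrix $B$ into Hermitian and anti-Hermitian parts, and apply Lemma 1 to each, using $\|\cdot\|\le\sqrt d\,|\cdot|$. This gives $|\mathrm{Tr}(B\Delta)|\le\xi|B|$, except with probability $4e^{-\kappa}$.

Use the net of A.2 with $h=\sqrt\varepsilon/(16d)$. Apply the last bound to $B=\tilde\sigma$ and $B=R^\dagger\tilde\sigma$, for every net point and each of the $p$ local Pauli operators $\sigma$. The total failure probability is at most $\delta$.

Rounding changes these two matrices by at most $2h$ and $5h$ in operator norm, and $\Delta$ has trace norm at most 2. Since $\xi\ge1/d$, we have $h\le\xi\sqrt\varepsilon/16$. Hence, at every $\alpha$ with $L\ge\varepsilon$,
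$$|\mathrm{Tr}(\tilde\sigma\Delta)|\le\xi+4h\le2\xi,$$
$$|\mathrm{Tr}(R^\dagger\tilde\sigma\Delta)|\le\xi(\sqrt L+h)+10h\le2\xi\sqrt L.$$

Replace $u_k$ by the unitary $u_k(I+z)$. The two costs become $|R+\tilde z|^2$ and $|R+\tilde z|_\rho^2$. The change in $\hat L$ minus the change in $L$ is
$$e(z)=\mathrm{Tr}(\tilde z^\dagger\tilde z\Delta)+2\,\mathrm{Re}\,\mathrm{Tr}(R^\dagger\tilde z\Delta).$$
The absolute values of the Pauli coefficients of $z$ sum to at most $4|z|$. A product of Pauli operators is a Pauli operator up to phase. Therefore
$$|e(z)|\le32\xi|z|^2+16\xi\sqrt L\,|z|.$$

The change in $L$ is at least $|z|^2-2\sqrt L|z|$. The exact minimizer $z''$ does not increase $L$, so $|z''|\le2\sqrt L$. The sampled minimizer $z'$ does not increase $\hat L$, so
$$|z'|^2-2\sqrt L|z'|\le|e(z')|,\qquad\text{and hence}\qquad|z'|\le\frac{2+16\xi}{1-32\xi}\sqrt L\le3\sqrt L.$$

Finally, $\hat L(\alpha')\le\hat L(\alpha'')$ implies
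$$L(\alpha')-L(\alpha'')\le|e(z')|+|e(z'')|\le(336+160)\,\xi L.\qquad∎$$

## Appendix B: Limits of a Fixed Training Set

We prove Theorem 2 by building a reflection that leaves every training state unchanged.

**Parameters.** Choose $m$ with $3M\le2^m<6M$. Then $m\le n$. Choose $m'$ and an even $\ell$ as follows.

- If $T<8d$, take $\ell=2$ and $T/16<2^{m'}\le T/8$.
- Otherwise, take $m'=n$ and $\ell=2\min\{M,\lfloor T/(8d)\rfloor\}$.

In both cases $m\le m'\le n$, $\ell\le2M$ and $\ell\,2^{m'+2}\le T$. Divide the qubits into three registers of sizes $m$, $m'-m$ and $n-m'$.

**The layout.** We use two facts from [20]. First, any $m$-qubit state can be prepared, up to phase, by two uniformly controlled rotations on each qubit $i$, controlled by the preceding $i-1$ qubits. Second, a uniformly controlled rotation with $c$ controls has a fixed layout of $2^c$ one-qubit rotations and at most $2^c$ CNOTs.

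Add the second register to all the controls. This gives a layout $V$ with fewer than $2^{m'+1}$ free gates. For each basis state $j$ of the second register, it prepares an independently chosen state $v_j$ on the first.

Let
$$\Phi=I-2\,|0\rangle\langle0|\otimes I\otimes|0\rangle\langle0|.$$
This multi-controlled phase takes $O(n^2)$ fixed gates [21]. Then
$$V\Phi V^\dagger=I-2\sum_j|v_j,j,0\rangle\langle v_j,j,0|.$$
Our layout consists of $\ell$ such blocks, so it has at most $T$ free gates. Setting all angles to zero gives $\Phi^\ell=I$.

**The bad parameters.** For each $j$, the $M$ vectors $(I\otimes\langle j,0|)\psi_i$ have an orthogonal complement of dimension at least $2^m-M\ge\ell$. Choose $\ell$ orthonormal vectors in it, and assign one to each block.

The circuit is then $I-2Q$, where $Q$ is a projector of rank $\ell2^{m'-m}$ that annihilates every $\psi_i$. Thus $\hat L=0$, while
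$$L=\frac{4\ell\,2^{m'-m}}d>\frac{2\ell\,2^{m'}}{3Md}.$$
In the first case, $\ell2^{m'}>T/8$. In the second, $\ell2^{m'}\ge\min\{2Md,T/8\}$. Both give $L\ge\min\{1,T/(12Md)\}$. ∎

## Appendix C: Analysis of Resample

### C.1 The Stopping Rule

Fix $\alpha$ with $L>0$. In an eigenbasis of $R^\dagger R$, write $\hat L/L=\sum_i\omega_i\,d|\langle i|\psi\rangle|^2$, where the weights $\omega_i\ge0$ sum to one.

Let $0<\tau<1$. If $\hat L/L\le\tau$, the indices with $d|\langle i|\psi\rangle|^2\le2\tau$ carry weight at least $1/2$. Each index has this property with probability $1-(1-2\tau/d)^{d-1}\le2\tau$. Markov's inequality gives
$$\Pr[\hat L\le\tau L]\le4\tau.$$

The state at step $t$ is independent of the current $\alpha$. The probability of returning at that step with $L>\varepsilon$ is therefore at most $\delta/(2(t+1)^2)$. These probabilities sum to less than $\delta$.

### C.2 Three Estimates

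**Linearization.** Moving the perturbations to the input of the circuit gives
$$C(\alpha e^x)=C(\alpha)\,e^{\tilde x_T}\cdots e^{\tilde x_1}=C(\alpha)\big(I+X(x)+E(x)\big),$$
which defines $E(x)$. Since $\|x_k\|\le2|x_k|$, the second derivative of the product along $\tau x$ has normalized Frobenius norm at most $2(\sum_k|x_k|)^2\le2T|x|^2$. Taylor's theorem gives
$$\sqrt{L(\alpha e^x)}=|R+X(x)+E(x)|,\qquad|E(x)|\le T|x|^2.\tag{3}$$

**Lipschitz bounds.** Telescoping over the gates gives $L\le TD^2$, so $\mu\le T$. The bound $\|X(x)\|\le2\sqrt T|x|$ gives $0\preceq\hat H\preceq4T$. The derivative of the exponential has norm at most one on anti-Hermitian matrices, so
$$\mathrm{dist}(\alpha e^x,\alpha e^{x'})\le|x-x'|.\tag{4}$$

**Noise.** Let $H=\mathbb E\hat H$, so that $\langle x,Hx\rangle=|X(x)|^2$. For a fixed direction $w$, each coordinate of $\hat Hw$ has the form $\mathrm{Tr}(B\rho)$. Here $B$ is the Hermitian part of $X(w)^\dagger i\tilde\sigma$, so $|B|\le|X(w)|$. Summing the variance bound of Lemma 1 over the $p$ coordinates gives
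$$\mathbb E|\hat Hw|^2\le|Hw|^2+\nu\langle w,Hw\rangle.\tag{5}$$

### C.3 Contraction in One Step

Fix $\alpha$ within distance $r$ of $\alpha^*$. Choose $y$ so that $\alpha e^{-y}$ is an exact solution and $|y|=D(\alpha)\le r$. We show that
$$\mathbb E\,D(\alpha e^{s'})^2\le\mathbb E|y+s'|^2\le(1-\theta)|y|^2.\tag{6}$$
The first inequality follows from (4).

**Progress for a given state.** By (3), $R=X(y)-F$, where $F=E(-y)$ and $|F|\le T|y|^2$. Put $v=y+s$. The definition of $s'$ gives
$$2\gamma\langle s',v\rangle=-2|X(v)|_\rho^2+2\langle F,X(v)\rangle_\rho\le-\langle v,\hat Hv\rangle+|F|_\rho^2.$$
Expanding squares gives
$$|y+s'|^2=|y|^2+2\langle s',v\rangle+|s'-s|^2-|s|^2.$$
Since $|s'-s|\le|s|/2$, we obtain
$$|y+s'|^2\le|y|^2-\tfrac34J+\frac{|F|_\rho^2}\gamma,\qquad J:=|s|^2+\frac{\langle v,\hat Hv\rangle}\gamma.\tag{7}$$

**Averaging over the state.** For any direction $w$,
$$\langle v,\hat Hv\rangle/\gamma\ge2\langle w,\hat Hv\rangle-\gamma\langle w,\hat Hw\rangle,\qquad|s|^2+2\langle\hat Hw,s\rangle\ge-|\hat Hw|^2.$$
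Combining these eliminates $s$:
$$J\ge2\langle w,\hat Hy\rangle-\gamma\langle w,\hat Hw\rangle-|\hat Hw|^2.$$

Set $c=\gamma+\nu$ and choose $w=(H+c)^{-1}y$, which does not depend on $\psi$. By (5),
$$\mathbb EJ\ge2\langle w,Hy\rangle-c\langle w,Hw\rangle-|Hw|^2=|Hw|^2+c\langle w,Hw\rangle.$$
Put $z=-Hw$. Then $|z|\le|y|$ and $y+z=cw$, so
$$\mathbb EJ\ge|z|^2+|X(y+z)|^2/c.\tag{8}$$

**Using quadratic growth.** The point $\alpha e^z$ lies within distance $2r$ of $\alpha^*$. Its distance from the solution set is at least $|y|-|z|$. Quadratic growth and (3) give
$$\sqrt\mu\,(|y|-|z|)\le|X(y+z)-F+E(z)|\le|X(y+z)|+2T|y|^2.$$

Since $\gamma\theta\le\mu/8$, we have $r\le\sqrt\mu/(4T)$. The last term is therefore at most $\sqrt\mu|y|/2$. By Cauchy–Schwarz and (8),
$$\frac{|y|^2}4\le\left(|z|+\frac{|X(y+z)|}{\sqrt\mu}\right)^2\le\left(1+\frac c\mu\right)\mathbb EJ.$$
Thus $\mathbb EJ\ge2\theta|y|^2$.

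The remaining term in (7) satisfies
$$\mathbb E|F|_\rho^2/\gamma=|F|^2/\gamma\le T^2r^2|y|^2/\gamma\le\theta|y|^2/2.$$
Substituting both bounds into (7) proves (6).

### C.4 Proof of Theorem 4

Consider the iteration with the stopping rule disabled. Write $D_t=D(\alpha_t)$. Let $\mathbf 1_t$ indicate that $\alpha_0,\dots,\alpha_t$ all lie within distance $r$ of $\alpha^*$. By (6),
$$\mathbb E[D_t^2\mathbf 1_t]\le(1-\theta)^tD_0^2.$$

**Staying near the solution.** Inside the ball, (6) also gives $\mathbb E|s'|\le\mathbb E|y+s'|+|y|\le2|y|$. The expected total length of the steps up to and including the first exit is at most
$$2D_0\sum_{t\ge0}(1-\theta)^{t/2}\le\frac{4D_0}\theta\le\frac{\delta r}2.$$
An exit requires length at least $r/2$, so it has probability at most $\delta$.

**Number of steps.** We have $\mathbb E\hat L=L\le TD^2$ and $TD_0^2\le1$. By Markov's inequality, the probability that $\mathbf 1_t=1$ and the stopping test fails at step $t$ is at most
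$$\frac{8(t+1)^2(1-\theta)^t}{\varepsilon\delta}.$$
This is at most $\delta$ for some $t=O(\theta^{-1}\log(1/(\varepsilon\delta\theta)))$. Together with the exit event and C.1, the total failure probability is at most $3\delta$.

**Cost per step.** The condition number of $\hat H+\gamma$ is at most $\chi$. Let $s_*$ be the exact solution of the linear system. The standard Chebyshev bound for $j$ conjugate gradient iterations gives
$$|s-s_*|\le2\sqrt\chi\,e^{-2j/\sqrt\chi}|s_*|.$$
After $O(\sqrt\chi\log2\chi)$ iterations, this is at most $|s_*|/(3\chi)$. Then
$$|s'-s|\le\chi|s-s_*|\le|s_*|/3\le|s|/2,$$
so the inner loop has stopped.

For $\gamma=\Theta(\mu+\nu)$, we have $\theta^{-1}=O(\gamma/\mu)$. Also $\gamma=O(T)$, so $\chi=O(T/\gamma)$. The total number of passes is $\tilde O(\sqrt{T(\mu+\nu)}/\mu)$. Since $\nu\le16T/d$, this gives (2). ∎

## Appendix D: A Lower Bound for Sweeping

We prove Proposition 5. Replacing $u_k$ by $u_kw$, with $w$ unitary, gives the sampled cost $2-2\,\mathrm{Re}\,\mathrm{Tr}(w\mathcal E)$. The environment is
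$$\mathcal E=\rho_k-\mathrm{Tr}_{\rm rest}\big(P_k\,\rho R^\dagger P_k^\dagger\big).$$
The second term has trace norm at most $\sqrt{\hat L}$. Sweeps never increase $\hat L$, so this is at most $1/16$. Every singular value of $\mathcal E$ is therefore at least $1/(2q_k)-1/16\ge1/(4q_k)$.

The optimal $w$ makes $\Sigma=w\mathcal E$ positive semidefinite. With $z=w-I$, the cost decreases by
$$\mathrm{Tr}\big((2I-w-w^\dagger)\Sigma\big)=\mathrm{Tr}(z^\dagger z\,\Sigma)\ge|z|^2/4.$$
Hence the values $|z|^2$, summed over all updates, total at most $4\hat L(\alpha_0)$.

An update moves its gate a geodesic distance of at most $\pi|z|/2$, and each gate is updated $t$ times. Applying Cauchy–Schwarz to each gate gives
$$\mathrm{dist}(\alpha_t,\alpha_0)^2\le t\,\frac{\pi^2}4\sum|z|^2\le\pi^2t\,\hat L(\alpha_0).$$

It remains to check the condition on $\rho_k$. For QFactor, $\rho=I/d$ and $\rho_k=I/q_k$.

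For random states, apply Lemma 1 to every $\tilde\sigma$ on the net of A.2, with $h=1/256$ and $x=\kappa=\kappa(h)$. If $Md\ge10^4\kappa$, then with probability at least $1-\delta$, every $\alpha$ satisfies
$$|\mathrm{Tr}(\tilde\sigma\Delta)|\le\sqrt{\frac{2\kappa}{Md}}+\frac\kappa{Md}+4h\le\frac1{32}.$$
The expansion $\rho_k-I/q_k=q_k^{-1}\sum_\sigma\mathrm{Tr}(\tilde\sigma\Delta)\,\sigma$ has at most 16 terms. Its operator norm is therefore at most $1/(2q_k)$, which gives $\rho_k\succeq I/(2q_k)$. ∎
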